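\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\begin{document}

\title{A Nearly Optimal Class of Anisotropic Charged Compact Stars
and a Sharp Bound on Their Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed-form class of Einstein--Maxwell interiors with the Matese--Whitman mass function is
obtained, and its monotonicity, energy, causality, adiabatic-index and no-cracking conditions are
proved analytically. The class reaches every compactness $0<M/R<1$, and $M/R\simeq0.3954$ without
charge. We also derive the sharp compactness bound for charged anisotropic spheres with
non-increasing mean density and $p_r+2p_\perp\le\rho$. Without charge it gives a maximal surface
redshift of $1.352\ldots$, in place of the known bounds $3.842$ and $2$. At every radius and charge,
the new class attains more than $95\%$ of the largest mass this bound allows.
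\end{abstract}

\section{Introduction}

Many exact interior solutions of Einstein's equations are known, but few pass the elementary
physical tests \cite{DL}. It is therefore natural to ask which masses $M$, charges $Q$ and radii $R$
admit an interior that passes them, and whether that interior can be written down.

Charge permits very compact bodies. Bonnor and Wickramasuriya \cite{BW} obtained arbitrarily large
redshifts from charged dust. Lemos and Zanchin \cite{LZ} showed that the isotropic spheres of
Guilfoyle \cite{Gui} can approach an extremal horizon with subluminal sound speed. For non-negative
$\rho$ and $p_r$ with $p_r+2p_\perp\le\rho$, Andr\'easson \cite{A08,A09} proved
$\sqrt M\le\sqrt R/3+\sqrt{R/9+Q^2/3R}$, which limits the surface redshift to $z_s\le2$ when $Q=0$.
His bound is saturated by thin shells, whose density does not decrease outward. Santana et al.\
\cite{San} recently determined the admissible range of a charged bag model by means of polynomial
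certificates. Its uncharged members have $M/R<1/3$.

Anisotropy also raises the redshift, as Bowers and Liang \cite{BL} observed. For uncharged stars
with non-increasing density, Ivanov \cite{I02}, following Guven and \'O Murchadha \cite{GM},
obtained $z_s\le3.842$ if $p_\perp\le\rho/2$ and $z_s\le5.211$ if $p_\perp\le\rho$. He noted that
these values are not attained, and that the best model known with $p_r+2p_\perp\le\rho$ was the
uniform sphere of Bondi \cite{B92}, whose redshift was found numerically to be $1.352$. Ivanov
later reduced the list of independent physical conditions \cite{I17} and verified them without
graphs for a conformally flat star \cite{I18}. Roupas and Nashed \cite{RN} found that such
conditions restrict the Krori--Barua stars to $2M/R<0.71$.

The mass function of Matese and Whitman \cite{MW} was used for charged matter with a linear equation
of state by Thirukkanesh and Maharaj \cite{TM}. Ratanpal and Bhar \cite{RB}, extending
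\cite{SR,BR}, combined it with prescribed forms of $p_r$ and $E^2$, and checked the resulting model
graphically for one star. We show below that their model is confined to $z_s<1+\sqrt7$, and to
$M/R\le3/8$ when uncharged. In the present paper the same mass function is made to yield acceptable
stars for a strictly larger set of exteriors, given by (\ref{region}), on which the redshift is
unbounded. We then prove the sharp bound (\ref{bound}). It shows that Bondi's value is the true
maximum, extends it to every charge, and leaves less than $5\%$ in mass beyond our class.

Section 2 sets out the field equations, and Section 3 solves them. The exteriors that can be matched
are found in Section 4. Section 5 proves the physical conditions and the bound, and Section 6
collects the results.

\section{Interior Spacetime}

In units $G=c=1$ the line element is
\begin{equation}
ds^2=e^{\nu(r)}dt^2-e^{\lambda(r)}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),
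\qquad e^{-\lambda}=1-\frac{2m(r)}{r}.
\end{equation}
For matter with density $\rho$, radial pressure $p_r$ and transverse pressure $p_\perp$, in a radial
electric field $E$, the Einstein--Maxwell equations are
\begin{align}
8\pi\rho+E^2&=\frac{1-e^{-\lambda}}{r^2}+\frac{e^{-\lambda}\lambda'}{r},\qquad
8\pi p_r-E^2=\frac{e^{-\lambda}-1}{r^2}+\frac{e^{-\lambda}\nu'}{r},\\
8\pi p_\perp+E^2&=e^{-\lambda}\Big(\frac{\nu''}{2}+\frac{\nu'^2}{4}-\frac{\nu'\lambda'}{4}
+\frac{\nu'-\lambda'}{2r}\Big),
\end{align}
where a prime denotes $d/dr$. The charge density is $\sigma=e^{-\lambda/2}(r^2E)'/4\pi r^2$. We put
\begin{equation}
x=e^{-\lambda/2},\qquad \mu=1-x^2,\qquad \mathcal D=rx\frac{d}{dr},\qquad
B=\tfrac12\mathcal D\nu,\qquad k=B+x .
\end{equation}
The field equations then become
\begin{align}
r^2(8\pi\rho+E^2)&=\mu-2\mathcal Dx,\label{F1}\\
r^2(8\pi p_r-E^2)&=2xB-\mu=2xk-1-x^2,\label{F2}\\
r^2(8\pi p_\perp+E^2)&=\mathcal Dk+B^2.\label{F3}
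\end{align}
Two linear combinations of them will be needed:
\begin{align}
\mathcal Dk+k^2-1&=8\pi r^2(p_r+p_\perp),\label{F4}\\
\mathcal DB+B(B+x)&=r^2\big[4\pi(\rho+p_r+2p_\perp)+E^2\big].\label{F5}
\end{align}

\section{Solution of Field Equations}

Three functions are free, one more than in the uncharged problem \cite{HOD}. We prescribe $m$, $k$
and $p_r$. For the first we take the Matese--Whitman form
\begin{equation}\label{mass}
m(r)=\frac{br^3}{2(1+ar^2)}
\end{equation}
with $a=b/2>0$, which is the Vaidya--Tikekar geometry \cite{VT} with $K=-1$. Then
\begin{equation}\label{xr}
x^2=\frac{2-br^2}{2+br^2},\qquad br^2=\frac{\mu}{w},\qquad \mathcal Dx=-\mu w,
\qquad\text{where}\quad w=\frac{1+x^2}{2}.
\end{equation}
We use $x$ as the coordinate and write a dot for $d/dx$. The centre is at $x=1$ and $x$ decreases
outward, so a quantity with positive dot derivative decreases outward.

Let $p_0,\kappa,\eta$ be constants with
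\begin{equation}\label{par}
0<p_0,\ \kappa,\ \eta\le1,\qquad\text{and}\qquad p_0=1\ \text{ or }\ \eta=1 .
\end{equation}
We choose
\begin{equation}\label{k}
k=1+\kappa\mu j,\qquad j=\frac{p_0}{2}-\frac{1-x}{4(1+x)} .
\end{equation}
By (\ref{F4}), the limit $\kappa=0$ corresponds to charged dust of the kind used in \cite{BW}. From
$\mathcal D\nu=2(k-x)$ we get $\dot\nu=-(2/w)[(1+x)^{-1}+\kappa j]$, and hence
\begin{equation}\label{nu}
e^{\nu}=C\left[\frac{1+x^2}{(1+x)^2}\right]^{1-\kappa/2}\exp\big[-2(1+\kappa p_0)\arctan x\big],
\end{equation}
with a constant $C>0$. To write the matter variables, define
\begin{gather}
\epsilon=w\,\frac{1-x}{1+x},\qquad U=w+2w^2,\qquad U_0=U-\epsilon,\\
L=2w(1+xw)j-\tfrac12w\epsilon,\qquad N=w\mu j^2,\qquad \Pi=L+\kappa N,\\
P_0=2xwj-\epsilon=xw\Big[p_0+\frac12-\frac1{x(1+x)}\Big],\label{P0}\\
P_1=\frac{x}{2(1+x)}+\frac{x^2(2+3x-x^2+2x^3)}{8},\qquad P=\eta P_0+(1-\eta)P_1 .
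\end{gather}
Equations (\ref{F1}), (\ref{F2}) and (\ref{F4}) give
\[
8\pi\rho+E^2=bU,\qquad 8\pi p_r-E^2=b[\kappa P_0-(1-\kappa)\epsilon],\qquad
8\pi(p_r+p_\perp)=\kappa b\,\Pi .
\]
Our last choice is $8\pi p_r=\kappa bP$. The solution is then
\begin{equation}\label{sol}
\begin{aligned}
8\pi p_r&=\kappa bP, & 8\pi\rho&=b\big[(1-\kappa)U_0+\kappa(U+P_0-P)\big],\\
8\pi p_\perp&=\kappa b(\Pi-P),\qquad & E^2&=b\big[(1-\kappa)\epsilon+\kappa(P-P_0)\big].
\end{aligned}
\end{equation}
It is uncharged when $\kappa=\eta=1$. At the centre $P=P_0=p_0$ and $\Pi=2p_0$, so $E=0$ and
$p_r=p_\perp>0$ there. For later use we record that
\begin{equation}\label{der}
\dot U=3x+2x^3,\qquad \dot\epsilon=-\frac{1-x+x^2+x^3}{(1+x)^2}<0,\qquad
\dot P_1=\frac1{2(1+x)^2}+\frac{4x+9x^2-4x^3+10x^4}{8}>0,
\end{equation}
and that, when $p_0=1$,
\begin{equation}\label{der1}
j=\frac{1+3x}{4(1+x)},\qquad \dot P_0=\frac1{(1+x)^2}+\frac{1+9x^2}{4},\qquad
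\dot L=\dot P_0+\frac{15x^4-4x^3+8x-3}{8}.
\end{equation}

\section{Exterior Spacetime and Matching Condition}

We have $P=-\eta/2<0$ at $x=0$ and $P>0$ at $x=1$. If $\eta=1$, the bracket in (\ref{P0}) increases
with $x$. If $p_0=1$, then $\dot P>0$. So $P$ has exactly one zero $x_b\in(0,1)$, and this defines
the boundary $r=R$. Outside it we take the Reissner--Nordstr\"om metric,
$e^{\nu}=e^{-\lambda}=1-2M/r+Q^2/r^2$. Matching without a surface layer requires
\begin{equation}\label{match}
e^{\nu(R)}=x_b^2=1-\frac{2M}{R}+\frac{Q^2}{R^2},\qquad Q=R^2E(R),\qquad p_r(R)=0 .
\end{equation}
These conditions fix $C$, $Q$ and $M=m(R)+Q^2/2R$, and $\nu'$ is then continuous by (\ref{F2}). The
surface redshift is $z_s=1/x_b-1$. For any matched interior, (\ref{F2}) and (\ref{match}) relate
the boundary value $k_b$ of $k$ to the exterior:
\begin{equation}\label{kb}
\frac{Q^2}{R^2}=(1-x_b)^2-2x_b(k_b-1),\qquad \frac MR=1-x_bk_b,\qquad
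k_b^2-1=\frac{M^2-Q^2}{R^2x_b^2}.
\end{equation}

We now show that \emph{the class contains an interior for every exterior with}
\begin{equation}\label{region}
|Q|<M,\qquad R>M+\sqrt{M^2-Q^2},\qquad
\frac{Q^2}{R^2}\ge f(x_b),\quad\text{where } f(x)=1-\frac52x+\frac32x^3 .
\end{equation}
Here $f=\frac12(1-x)(2-3x-3x^2)$ decreases from $1$ to $0$ on $[0,x_*]$ and is non-positive on
$[x_*,1]$, with
\[
x_*=\frac{\sqrt{33}-3}{6}=0.45742\ldots
\]
Such an exterior determines $x_b\in(0,1)$ and $k_b>1$ through (\ref{match}) and (\ref{kb}), and then
$b$ through (\ref{xr}). It suffices to choose the parameters so that $P(x_b)=0$ and $k(x_b)=k_b$.

If $x_b\ge x_*$, take $\eta=1$ and $p_0=[x_b(1+x_b)]^{-1}-\frac12\in(0,1]$. Then $P(x_b)=0$, and
$\mu j=(1-x_b)^2/2x_b$ at the boundary. This is at least $k_b-1$, because $Q^2\ge0$.

If $x_b<x_*$, take $p_0=1$, so that $P_0(x_b)<0<P_1(x_b)$, and take
$\eta=P_1(x_b)/[P_1(x_b)-P_0(x_b)]\in(0,1)$. Then $P(x_b)=0$, and $\mu j=(1-x_b)(1+3x_b)/4$ at the
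boundary. By (\ref{kb}), this is at least $k_b-1$ exactly when $Q^2/R^2\ge f(x_b)$.

In both cases $\kappa=(k_b-1)/(\mu j)|_{x_b}$ lies in $(0,1]$ and completes the choice.

For $Q=0$ the region (\ref{region}) is
\begin{equation}\label{neutral}
0<\frac MR\le\frac{\sqrt{33}-1}{12}=0.39538\ldots
\end{equation}
In this range $x_b\ge x_*$ for every charge $|Q|<M$. Thus the six stars tabulated in \cite{RB},
which have $M/R<0.3$, are all covered with any such charge. Every other value $M/R<1$ is reached by
taking $|Q|$ close enough to $M$, and every redshift $z_s>0$ occurs.

\section{Physical Analysis}

We call a matched interior \emph{acceptable} if it meets the following conditions.
\begin{itemize}
\item[(a)] The metric and the charge density are regular, and $E^2$ vanishes at the centre and does
not decrease outward.
\item[(b)] $\rho$, $p_r$ and $p_\perp$ are positive for $r<R$ and decrease outward, and
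$p_\perp\ge p_r$.
\item[(c)] $0<dp_\perp/d\rho<dp_r/d\rho<1$.
\item[(d)] Bondi's trace condition $\rho\ge p_r+2p_\perp$ holds.
\item[(e)] The adiabatic index $\Gamma=\dfrac{\rho+p_r}{p_r}\dfrac{dp_r}{d\rho}$ exceeds $4/3$ for
$r<R$.
\end{itemize}
Conditions (b) and (d) imply the null, weak, strong and dominant energy conditions. The list contains
the requirements imposed in \cite{RB}, and (c) adds the no-cracking criterion of Abreu, Hern\'andez
and N\'u\~nez \cite{AHN}.

We prove that \emph{the solution (\ref{nu}), (\ref{sol}) is acceptable for all parameters
(\ref{par})}. Throughout the proof $x_b\le x\le1$, so $P\ge0$. Also $0<j\le\frac12$, because $j$
increases with $x$ and $j(x_b)>0$. The last fact follows from (\ref{der1}) if $p_0=1$, and from
$P_0(x_b)=0$ if $\eta=1$.

Several steps reduce to the positivity of a polynomial $\sum_{n=0}^dc_nx^n$ with $c_0>0$ and
$\sum c_n>0$. Form the partial sums of $c_0,\dots,c_d$, and then the partial sums of those. If the
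latter are non-negative, the polynomial divided by $(1-x)^2$ has non-negative Taylor coefficients,
and so the polynomial is positive on $[0,1]$. The polynomials we need follow by substitution from
Section 3 and are listed in Table~\ref{tab}. All of them pass this test.

\begin{table}[ht]
\centering\small
\caption{For $p_0=1$, each expression times its factor is the polynomial with the coefficients
shown. The last column is the least of the second partial sums.}\label{tab}
\medskip
\begin{tabular}{clllc}
\toprule
Row & Expression & Factor & $c_0,c_1,\dots$ & Least\\
\midrule
1 & $\dot P_0-\dot P_1$ & $8(1+x)^2$ & $6,0,3,18,7,-16,-10$ & 6\\
2 & $\dot U-\dot P_0-3(1-x)P_0$ & $4(1+x)^2$ & $1,1,5,2,1,17,9$ & 1\\
3 & $\dot L-\frac12x^3-\dot P_1-P_1$ & $8(1+x)^2$ & $3,-2,10,11,-1,3,2,-2$ & 3\\
4 & $2\dot P_1-\dot L$ & $8$ & $1,0,0,-4,5$ & 0\\
5 & $2\dot P_1-\dot L-\dot N$ & $8(1+x)^2/x^2$ & $3,-5,6,15,5$ & 1\\
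6 & $\dot U+\dot P_0-2\dot P_1-3(1-x)P_1$ & $8(1+x)$ & $2,6,22,15,13,-17,-3,6$ & 2\\
7 & $3U_0\dot P_1-4\dot U_0P_1$ & $16(1+x)^3$ & $12,16,31,-17,-43,-61,$ & 12\\
  & & & $\quad 7,47,35,41,-2,-2$ & \\
8 & $3\dot P_1-7P_1$ & $8(1+x)^2$ & $12,-16,9,5,-16,27,9,-14$ & 8\\
9 & $7(U+P_0)-4(\dot U+\dot P_0-\dot P_1)$ & $4(1+x)^2$ & $2,15,-4,-4,20,49,34$ & 2\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent\emph{Regularity and electric field.}
The metric potentials are positive and analytic in $r^2$. We have
$P-P_0=(1-\eta)(P_1-P_0)$, so (\ref{der}) and row 1 give $dE^2/dx<0$ unless $\kappa=\eta=1$.
Therefore $E^2$ increases outward from zero, $E/r$ is analytic in $r^2$, and $\sigma$ is finite and
of one sign. This proves (a).

\medskip\noindent\emph{Monotonicity and causality.}
We claim that
\begin{equation}\label{three}
\dot\Pi-\dot P>P,\qquad 2\dot P>\dot\Pi,\qquad \dot U+\dot P_0-2\dot P>3(1-x)P .
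\end{equation}
These inequalities are affine in $P$. It is therefore enough to prove them with $P_0$ in place of
$P$ for any $p_0$, and with $P_1$ in place of $P$ for $p_0=1$. Differentiation gives
\begin{gather*}
\dot P_0=(1+3x^2)j+\frac{2-x+2x^2+3x^3}{2(1+x)^2},\qquad \dot N=\epsilon j-2x^3j^2,\\
\dot L-\dot P_0=\big(2x-\tfrac12+\tfrac52x^4\big)j-\tfrac14(1-x)(1-2x+3x^2).
\end{gather*}
Since $0\le\epsilon\le\frac12$ and $0<j\le\frac12$,
\begin{equation}\label{Nb}
-\tfrac12x^3\le-x^3j\le\kappa\dot N\le\tfrac14 .
\end{equation}
Consider $P_0$ first. We have
\[
\epsilon-\tfrac14(1-x)(1-2x+3x^2)=\frac{(1-x)^2(1+2x+3x^2)}{4(1+x)}\ge\tfrac14(1-x)^2(1+x),
\]
and consequently
\[
\dot\Pi-\dot P_0-P_0\ge\big(x-\tfrac12-2x^3+\tfrac52x^4\big)j+\tfrac14(1-x)^2(1+x).
\]
The right side is affine in $j$ and non-negative at $j=0$. At $j=\frac12$ it equals
$\frac x4[(1-x)(1-2x)^2+x(4-11x+9x^2)]$, which is positive. This gives the first inequality. Next,
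\[
2\dot P_0-\dot L=\tfrac12(1-x)(3-x+5x^2+5x^3)j+\tfrac14(1-x)(1-2x+3x^2)
+\frac{2-x+2x^2+3x^3}{2(1+x)^2}\ge\frac38,
\]
because $2-x+2x^2\ge\frac34(1+x)^2$. With (\ref{Nb}) this gives the second. The third follows from
row 2, since $P_0$ and $\dot P_0$ both increase with $p_0$.

For $P_1$, the first inequality follows from (\ref{Nb}) and row 3. The second is a convex
combination of rows 4 and 5, and the third is row 6. This proves (\ref{three}).

From (\ref{sol}),
\begin{gather*}
8\pi\dot p_\perp=\kappa b(\dot\Pi-\dot P),\qquad
8\pi(\dot p_r-\dot p_\perp)=\kappa b(2\dot P-\dot\Pi),\\
8\pi(\dot\rho-\dot p_r)=b\big[(1-\kappa)\dot U_0+\kappa(\dot U+\dot P_0-2\dot P)\big].
\end{gather*}
As $P\ge0$ and $\dot U_0>0$, we conclude that $0<\dot p_\perp<\dot p_r<\dot\rho$. This proves (c)
and the monotonicity in (b). The pressures agree at the centre, so $p_\perp>p_r\ge0$ for $r>0$.

\medskip\noindent\emph{Energy conditions.}
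The trace is given by
\[
T=\frac{8\pi}{b}(\rho-p_r-2p_\perp)=U_0+2\kappa(xwj-L)-2\kappa^2N .
\]
It is concave in $\kappa$ and equals $U_0>0$ at $\kappa=0$. At $\kappa=1$ it decreases with $j$ for
$j>0$, so it is at least its value for $p_0=1$. That value is
\[
\tfrac38\,\epsilon\,\big[(1-x)^2+4x^3\big]\ge0 .
\]
This proves (d). It also gives $\rho>0$, which completes (b).

\medskip\noindent\emph{Adiabatic index.}
For $x>x_b$ we have $\dot P/P\ge\dot P_1/P_1$. Indeed, when $p_0=1$, row 1 gives
$\dot P\ge\dot P_1$, and hence $P\le P_1$. When $\eta=1$, (\ref{P0}) shows that lowering $p_0$ only
raises $\dot P_0/P_0$ where $P_0>0$. It is thus enough to prove that the following is positive:
\[
\frac{8\pi}{b}\big[3(\rho+p_r)\dot P_1-4\dot\rho P_1\big]=(1-\kappa)H_0+\kappa H_1,
\]
where
\[
H_0=3U_0\dot P_1-4\dot U_0P_1,\qquad H_1=3(U+P_0)\dot P_1-4(\dot U+\dot P_0-\dot P)P_1 .
\]
Row 7 states that $H_0>0$. If $\eta=1$, then $U+P_0\ge U_0$ and $\dot U<\dot U_0$, so $H_1>H_0$. If
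$p_0=1$, then $U+P_0\ge U_0>0$, and rows 1, 9 and 8 give $H_1>(U+P_0)(3\dot P_1-7P_1)>0$. This
proves (e), and the class is acceptable.

\medskip\noindent\emph{Maximum compactness.}
We now leave the particular solution and consider any matched interior with $\lambda\in C^1[0,R]$,
$\nu\in C^2[0,R]$ and $\lambda(0)=0$. We shall use one elementary fact. Suppose that $W$ is bounded
and $\mathcal DW+AW=S$, where $A$ is continuous and $A(0)>0$. The integrating factor
$I=\exp\int A\,dr/(rx)$ tends to zero at the centre, so
\begin{equation}\label{IF}
I(r)W(r)=\int_0^r\frac{IS}{rx}\,dr .
\end{equation}
Thus $W$ has the sign of $S$ whenever $S$ has one sign. Applied to (\ref{F4}) with $W=k-1$ and
$A=k+1$, this shows that positive pressures force $k_b>1$. By (\ref{kb}), the first two conditions
in (\ref{region}) are then necessary for any acceptable star.

The bound is as follows. \emph{Suppose that $m/r^3$ is positive and non-increasing and that
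$p_r+2p_\perp\le\Omega\rho$, where either $\Omega\ge1$, or $\Omega>0$ and $E\equiv0$. Then}
\begin{equation}\label{bound}
1-\frac MR\le\omega\sin\chi_b\cos\chi_b\coth(\omega\chi_b),\qquad
\chi_b=\arccos\frac1{1+z_s},\qquad \omega=\sqrt{\frac{1+3\Omega}{2}} .
\end{equation}
The hypothesis on $m/r^3$ is that of Buchdahl \cite{Buch}. It holds for (\ref{mass}) with any
$a\ge0$, and for every uncharged star whose density is positive and non-increasing.

The proof compares $B$ with a fixed curve in the $(x,B)$ plane, a method that goes back to Bondi
\cite{B64} and was developed by Karageorgis and Stalker \cite{KS}. Put $\beta=(1+\Omega)/2$, so that
$3\beta=1+\omega^2$. By (\ref{F1}) and (\ref{F5}), the two hypotheses give
\begin{equation}\label{hyp}
-\mathcal Dx\le\mu,\qquad \mathcal DB+B(B+x)\le\beta(\mu-2\mathcal Dx).
\end{equation}
Let $h(x)$ be smooth on $(0,1)$, tend to zero as $x\to1$, and satisfy
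\begin{equation}\label{barrier}
2\beta+\dot h\ge0,\qquad (3\beta+\dot h)\mu\le h(h+x).
\end{equation}
For $W=B-h(x)$, (\ref{hyp}) and (\ref{barrier}) imply
\begin{align}
\mathcal DW&\le\beta\mu+(2\beta+\dot h)(-\mathcal Dx)-B(B+x)\nonumber\\
&\le h(h+x)-B(B+x)=-(x+B+h)W .\label{chain}
\end{align}
The coefficient $x+B+h$ equals $1$ at the centre, so (\ref{IF}) gives $B\le h(x)$ throughout the
star. No monotonicity of $x$ has been used.

Now write $x=\cos\chi$ and $c=\omega\coth\omega\chi$, and take $h=c\sin\chi-\cos\chi$. Using
$dc/d\chi=\omega^2-c^2$, we find
\[
3\beta+\dot h=c(c-\cot\chi)=\frac{h(h+x)}{\mu}.
\]
The second condition in (\ref{barrier}) is thus an equality, and the first reads
$c(c-\cot\chi)\ge\beta$. Put $t=\omega\chi$. Since $\cot\chi<1/\chi-\chi/3$ and $c\chi>1$,
\[
c(c-\cot\chi)>\omega^2\coth t\,\Big(\coth t-\frac1t\Big)+\frac13>\frac{\omega^2+1}{3}=\beta .
\]
The last inequality is equivalent to $2t(2+\cosh2t)>3\sinh2t$, which holds term by term in the power
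series. Hence $k\le c\sin\chi$. At the boundary, by (\ref{kb}), this is (\ref{bound}).

\medskip\noindent\emph{Sharpness.}
Since $2\beta+\dot h>0$, equality in (\ref{bound}) forces $-\mathcal Dx=\mu$ and $B=h$ everywhere,
by (\ref{IF}) and (\ref{chain}). That is,
\begin{equation}\label{ext}
m=\tfrac12br^3,\qquad \sin\chi=\sqrt b\,r,\qquad e^{\nu}=C\,\frac{\sinh^2\omega\chi}{\sin^2\chi}.
\end{equation}
This is the case $a=0$ of (\ref{mass}). Without charge it is Bondi's uniform sphere \cite{B92}.

Let $Y=2\cot\chi\,(c-\cot\chi)$. This function decreases strictly from $1+\Omega$ to $0$ on
$[0,\pi/2]$. To see this, use the partial fractions of $\coth$ to write
\[
\frac Y2=\chi\cot\chi\sum_{n\ge1}\frac{2\omega^2}{\omega^2\chi^2+n^2\pi^2}
+\cot\chi\Big(\frac1\chi-\cot\chi\Big).
\]
The first term is a product of positive decreasing functions. The derivative of the second is
\[
\frac{\cos\chi}{\sin^3\chi}\Big(2-\frac{\tan\chi}{\chi}-\frac{\sin^2\chi}{\chi^2}\Big),
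\]
and the bracket is negative on $(0,\pi/2)$ by Wilker's inequality \cite{Wil}.

Put $X=1+\Omega-Y$ and choose $E^2=\gamma bX$ with $0\le\gamma<1/(1+\Omega)$. For the metric
(\ref{ext}), equations (\ref{F1}), (\ref{F2}) and (\ref{F5}) give
\begin{equation}\label{extm}
8\pi\rho=b(3-\gamma X),\qquad 8\pi p_r=b[\Omega-(1-\gamma)X],\qquad
8\pi p_\perp=b\big[\Omega-(\gamma-\tfrac12)X\big].
\end{equation}
The boundary lies at $X=\Omega/(1-\gamma)<1+\Omega$, and the density and pressures are positive
inside it. Moreover $8\pi(\Omega\rho-p_r-2p_\perp)=(1-\Omega)E^2$. So (\ref{bound}) is attained for
every $\Omega$ when $E\equiv0$. For $\Omega=1$ it is attained at every charge, because
$Q^2/R^2=\gamma\sin^2\chi_b/(1-\gamma)$ runs through $[0,1)$ as $\gamma$ runs through $[0,\frac12)$.

\medskip\noindent\emph{Surface redshift.}
By (\ref{kb}), the bound (\ref{bound}) is equivalent to $Q^2/R^2\ge[1-Y(\chi_b)]\sin^2\chi_b$. For
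$Q=0$ it therefore says that $\chi_b\le\chi_0$, where $Y(\chi_0)=1$. When $\Omega=1$ this equation
reduces to $\tan\chi_0\tanh(\chi_0/\sqrt2)=\sqrt2$, with root $\chi_0=1.1317\ldots$ Hence
\begin{equation}\label{z}
z_s\le\sec\chi_0-1=1.352\ldots,\qquad \frac MR\le\tfrac12\sin^2\chi_0=0.4096\ldots
\end{equation}
If only $p_r\le\rho$ and $p_\perp\le\rho$ are assumed, we may take $\Omega=3$ and obtain $z_s<3.12$.

At large redshift the bound with $\Omega=1$ remains sharp even among acceptable stars. Take
$\Omega<1$ and $\frac12<\gamma<\min\{\frac34,(1+\Omega)^{-1}\}$ in (\ref{extm}). Then
\[
\frac{dp_r}{d\rho}=\frac{1-\gamma}{\gamma}\in\big(\tfrac13,1\big),\qquad
0<\frac{dp_\perp}{d\rho}=\frac{2\gamma-1}{2\gamma}<\frac{dp_r}{d\rho},\qquad
8\pi(\rho-p_r-2p_\perp)=3b(1-\Omega)>0 .
\]
Also $\Gamma\ge4\,dp_r/d\rho>\frac43$, since $\rho\ge3p_r$. These stars are thus acceptable. As
$\Omega\to1$ we have $Y(\chi_b)\to0$, so $\chi_b\to\pi/2$ and $k_b\to\sqrt2\coth(\pi/\sqrt2)$. With
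(\ref{kb}) and (\ref{bound}) this proves that, over all acceptable stars with non-increasing $m/r^3$,
\begin{equation}\label{asy}
\limsup_{z_s\to\infty}\ \frac{z_s\sqrt{M^2-Q^2}}{R}=\sqrt{2\coth^2(\pi/\sqrt2)-1}=1.047\ldots
\end{equation}
For comparison, the causal Guilfoyle stars of \cite{LZ} have $B^2=a_Gr^2E^2$, with $a_G\le4/3$ in
this limit, and so give at most $1/\sqrt3$. Andr\'easson's inequality gives the upper bound $\sqrt3$.

\medskip\noindent\emph{Distance of the class from the bound.}
Fix $R$ and $|Q|<R$, and let $x_1\in(0,x_*]$ solve $f(x_1)=Q^2/R^2$. By (\ref{region}), our class
realises every mass in the interval
\[
|Q|<M\le M_1=\tfrac12R\,(1+Q^2/R^2-x_1^2),
\]
and $M_1>0.3953R$ by (\ref{neutral}).

Consider any star with the same $R$ and $Q$ that satisfies the hypotheses of (\ref{bound}) with
$\Omega=1$. The function $h=1-x+\mu/2$ also obeys (\ref{barrier}), because
\[
2+\dot h=1-x,\qquad \frac{h(h+x)}{\mu}-3-\dot h=\frac{(1-x)(1+x^2)}{4(1+x)} .
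\]
Hence $k\le1+\mu/2$, and (\ref{kb}) gives $Q^2/R^2\ge f(x_b)-\frac12x_b(1-x_b)^2$. If $M>M_1$, then
$d=x_1-x_b$ is positive and
\[
\big(\tfrac52-\tfrac92x_*^2\big)d\le f(x_b)-f(x_1)\le\tfrac12x_b(1-x_b)^2\le\tfrac2{27}.
\]
Thus $d<0.0476$, and $M-M_1\le Rd(x_*-d/2)<0.0207R<M_1/19$. In every case, therefore,
\begin{equation}\label{95}
M_1>0.95\,M .
\end{equation}

\medskip\noindent\emph{Comparison with the Ratanpal--Bhar model.}
That model \cite{RB} has the mass function (\ref{mass}) with $aR^2=1$, together with
\[
8\pi p_r=\frac{bp_0(1-ar^2)}{(1+ar^2)^2},\qquad E^2=\frac{\alpha ar^2}{(1+ar^2)^2}.
\]
Assume only that its pressures are positive and that (d) holds. At the centre, (d) gives $p_0\le1$.
In the rest of this paragraph all quantities are evaluated at the boundary, where $(E^2)'=0$ and
$bR^2=2\mu$. With $g=B/\mu$, equations (\ref{F1}) and (\ref{F2}) give $E^2=b(\frac12-xg)$ and
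$8\pi\rho=b(\frac12+xg)$. The equation of hydrostatic equilibrium gives
\[
8\pi p_\perp=4\pi Rp_r'+2\pi R\nu'\rho-2E^2=-\frac{bp_0}{4}+\frac{\mu g}{2x}\,8\pi\rho-2E^2 .
\]
Condition (d) and $p_0\le1$ now imply
\begin{equation}\label{RBb}
\mu g(1+2xg)+6x^2g-6x\le0 .
\end{equation}
The left side increases with $g>0$, and $k_b>1$ means $g>1/(1+x)$. This yields $3x^2+4x>1$, that is,
$z_s<1+\sqrt7$. At $g=1$ the left side of (\ref{RBb}) is $(1-x)^2(1-2x)$. So $g\le1$ whenever
$x\le\frac12$, and then
\[
\frac{Q^2}{R^2}=\mu(1-2xg)\ge(1-x^2)(1-2x)=f(x)+\tfrac12x(1-x)^2 .
\]
In particular $Q=0$ requires $x\ge\frac12$, or $M/R\le3/8$. For $x>\frac12$ the last condition in
(\ref{region}) is automatic. The exteriors of that model therefore form a proper subset of
(\ref{region}).

\section{Conclusion}

We have constructed charged anisotropic stars in closed form, proved that they are acceptable, and
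found how far any star with non-increasing mean density can go beyond them. The main features are
these.
\begin{itemize}
\item[(i)] Every exterior in (\ref{region}) has an acceptable interior given by (\ref{nu}) and
(\ref{sol}). This set strictly contains the exteriors available to the model of \cite{RB}, and
includes every compactness $0<M/R<1$ and every redshift.
\item[(ii)] For non-increasing $m/r^3$ and $p_r+2p_\perp\le\rho$, the bound (\ref{bound}) with
$\omega=\sqrt2$ is sharp at every charge. At $Q=0$ it shows that the redshift $1.352\ldots$ of
Bondi's sphere cannot be exceeded.
\item[(iii)] At each radius and charge, the class covers all masses from the necessary lower limit
$|Q|$ to more than $95\%$ of the maximum. The acceptable stars (\ref{extm}) attain the exact
asymptotic constant (\ref{asy}).
\end{itemize}
The exact maximum under all of (a)--(e) at finite redshift remains open. For $Q=0$ we have shown that
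it lies between $M/R=0.3953$ and $0.4097$. We have not required the sound speeds themselves to be
monotonic. As in \cite{RB}, conditions (c) and (e) are tests on the equilibrium profile. Stability
under radial pulsations depends also on how the anisotropy responds to a perturbation \cite{SA}, and
is not claimed here.

\end{document}
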